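\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tabularx,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hl}{\hat\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Argmin}{Argmin}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Bootstrapping the cross-validated Lasso in high dimensions]{Bootstrapping the $K$-fold cross-validated Lasso in high dimensions: validity in total variation and the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
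\keywords{$K$-fold CV, Lasso, Perturbation Bootstrap, total variation, heteroscedasticity, minimax rate.}

\begin{abstract}
The Lasso is usually run with a penalty chosen by $K$-fold cross-validation (CV), but the Bootstrap has been justified for the resulting estimator only in fixed dimension. We study heteroscedastic linear regression with non-Gaussian errors, $s$ non-zero coefficients, and a number of covariates that may grow exponentially in a power of $n$. We prove that the Perturbation Bootstrap, with CV repeated on every Bootstrap sample, approximates the joint law of the selected penalty and the whole centred coefficient vector in total variation. For $s\le n^{1/2-\eta}$ and weights that reproduce third moments, the error is $s/\sqrt n$ up to logarithmic factors. No estimator of this law has error of smaller order than $\min(1,s/\sqrt n)$. Neither the irrepresentable condition nor variable selection consistency is needed. The errors must have exponential tails and an absolutely continuous component. The usual Bootstrap also needs a lower bound on the non-zero coefficients, while a version centred at a hypothesized value needs none and gives uniformly valid tests and confidence sets.
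\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
We work with the linear model
\begin{equation}\label{model}
y_i=x_i^\top\beta+\eps_i,\qquad i=1,\dots,n.
\end{equation}
The covariates $x_i\in\R^p$ are non-random and form the rows of $X$. The errors are independent and centred, with unknown laws that may change with $i$. The dimension $p$ may be much larger than $n$, and at most $s$ coefficients are non-zero. The standard estimator in this situation is the Lasso \cite{Tib}, and the standard way to choose its penalty is $K$-fold cross-validation (CV). Inference based on this estimator requires its sampling distribution, for which the Bootstrap is the natural tool. Choudhury and Das \cite{CD} recently studied the problem for fixed $p$. This paper treats the high-dimensional case.

\subsection{The setup}
Fix $K\ge2$, suppose that $K$ divides $n$, and split $\{1,\dots,n\}$ into folds $I_1,\dots,I_K$ of equal size. Put $I_0=\emptyset$ and $n_k=n-|I_k|$. For $k=0,\dots,K$ let
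\begin{equation}\label{lasso}
\hb_k(\lambda)\in\Argmin_{b\in\R^p}\Big\{\frac1{2n_k}\sum_{i\notin I_k}(y_i-x_i^\top b)^2+\lambda\|b\|_1\Big\}.
\end{equation}
Thus $\hb_0$ is the full-sample fit and $\hb_1,\dots,\hb_K$ are the training fits. The CV criterion is
\begin{equation}\label{cv}
H(\lambda)=\sum_{k=1}^K\sum_{i\in I_k}\big(y_i-x_i^\top\hb_k(\lambda)\big)^2 .
\end{equation}
The candidate set $\Lambda\subset[0,\infty)$ is any non-random closed set that meets $[\lambda,2\lambda]$ for every $\lambda\in[n^{-1/2},1]$. It may be the whole half-line or a geometric grid.

In the spirit of the \texttt{dfmax} option of \texttt{glmnet}, we fix an integer $d\in[\sqrt n,n]$. We call $\lambda\in\Lambda$ \emph{admissible} if each of the $K$ training problems has a solution with at most $d$ non-zero entries. These solutions, which are unique under our conditions, are the ones used in \eqref{cv}. The cap is void when $p\le d$, it can be of order $n/\log(np)$ for typical designs, and Theorem \ref{thm:random} removes it for random designs.

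Let $\hl$ be the smallest minimizer of $H$ over the admissible penalties, and put $\hb=\hb_0(\hl)$. Any measurable convention may be used if no penalty is admissible or the refit is not unique. Define
\begin{equation}\label{pivot}
T(y,b)=\big(\hl,\ n^{1/2}(\hb-b)\big)\in\R^{1+p},
\end{equation}
where $\hl$ and $\hb$ are computed from $y$. Our target is the law $F$ of $T(y,\beta)$.

\subsection{Our contributions}
For fixed $p$, the approach of \cite{CD} is to find a weak limit for the estimator and to show that the Bootstrap has the same limit. When $p$ grows, no such limit is available. The existing Bootstrap theory for the high-dimensional Lasso with non-Gaussian errors takes a non-random penalty under which the support is recovered. The estimator is then an affine function of an $s$-dimensional sum. CV does not in general choose such a penalty, and without the irrepresentable condition there may be none. We therefore ask:
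\begin{center}
\textit{Can the Bootstrap estimate the law of the cross-validated Lasso when $p\gg n$,\\ and how large can $s$ be?}
\end{center}

Let $\hat F$ be the Perturbation Bootstrap estimate of $F$, centred at the thresholded Lasso, with CV repeated on the Bootstrap responses. Suppose the weights reproduce third moments. Our main result, Theorem \ref{thm:boot}, states that for every fixed $\eta>0$ and all $s\le n^{1/2-\eta}$,
\begin{equation}\label{mainintro}
\E\sup_{A\ \mathrm{Borel}}\big|\hat F(A)-F(A)\big|\le(\log np)^C\,\frac{s}{\sqrt n}.
\end{equation}
The supremum runs over all Borel subsets of $\R^{1+p}$. So the Bootstrap reproduces the joint law of the penalty, the selected model with its false positives, and all the fitted coefficients. The design needs only a sparse eigenvalue condition and a bound on the norms of submatrices.

Theorem \ref{thm:lower} shows that every estimator of $F$ has worst-case error at least $c\min(1,s/\sqrt n)$, even if $\beta$ is known and the errors are Gaussian. Hence \eqref{mainintro} is minimax optimal up to logarithms, and the exponent $1/2$ in the range of $s$ cannot be improved.

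The bound \eqref{mainintro} needs the non-zero coefficients to exceed $(s/n)^{1/2}$ by a logarithmic factor. Theorem \ref{thm:null} gives the same bound with no condition on signal strength when the Bootstrap is centred at a hypothesized value. Theorem \ref{thm:gauss} shows, again with no such condition, that $F$ changes little in total variation when the errors are replaced by Gaussian ones.

\subsection{Our techniques}
There are two obstacles. The penalty $\hl$ minimizes a non-convex random function, so it is a discontinuous function of the data. It also depends on $Kp$ fold-wise scores, a vector that has no Gaussian approximation in total variation when $p\gg n$. We do not analyse the minimizer of $H$ in any detail. In particular we never need it to be unique or well separated.

First, we find a non-random $\lambda_0$ such that $\hl\ge\lambda_0$ with high probability, while only $s(\log np)^C$ covariates come close to entering any of the $K+1$ paths on $[\lambda_0,\infty)$.

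Second, we draw a random set $J$ that contains every covariate used by these paths, and includes the others with probabilities that decay smoothly with their distance from entering. The set $J$ and its fold-wise scores form a small \emph{record} that determines $T$. Once the scores in $J$ are fixed, the probability of drawing $J$ is a smooth function of the remaining scores. A change of variables then shows that the law of the record is smooth in each error, in total variation norm.

Third, we compare error laws by an expansion in their moments. This alone would require $s\ll n^{1/3}$, because each variance is estimated from one squared residual. An $L^1$ Poincar\'e inequality captures the cancellation among these residuals and gives the rate $s/\sqrt n$.

\subsection{Related literature}
In fixed dimension and for a non-random penalty, Knight and Fu \cite{KF} found the limit law of the Lasso. Chatterjee and Lahiri \cite{CL} made the Bootstrap consistent by thresholding its centre, and Das and Lahiri \cite{DL} introduced the Perturbation Bootstrap used here. The closest work is \cite{CD}, which adds CV for fixed $p$ and states consistency in the Prokhorov metric. Its conditions on the errors are weaker than ours. We use its Bootstrap scheme but none of its results.

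In high dimensions, \cite{DCL} and \cite{CD2} bootstrap the Lasso with a non-random penalty under variable selection consistency. For generalized linear models, \cite{CD2} obtains validity over convex sets when the unnormalized penalty has order $n^{1/2+\tau}$ and $s=o(n^{(1-4\tau)/3})$. Zhou and Min \cite{ZM} study a parametric Gaussian Bootstrap with a thresholded centre and a given penalty. The fact that the estimation error depends on strong coefficients only through their signs underlies \cite{CL,ZM}, and we use it too. The Bootstrap of \cite{DBZ} concerns the debiased Lasso, which is a different estimator.

For the cross-validated Lasso, Chetverikov, Liao and Chernozhukov \cite{CLC} proved error and sparsity bounds that are optimal up to logarithms. The papers \cite{MM,ZJ} study its risk and its penalty when $p$ and $n$ are proportional. These works do not approximate the sampling distribution.

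Our proofs borrow several ideas. Randomizing a selection to make it smooth is from Tian and Taylor \cite{TT}. Splitting off a smooth component of a law and integrating by parts is a classical route to total variation limit theorems; see \cite{BC}. Moment comparison for the high-dimensional Bootstrap follows \cite{CCK,DZ}. Weights that reproduce third moments go back to \cite{Liu,Mam}, and the Beta weights below are from \cite{DGL}. Our lower bound on $\hl$ uses a form of Bellec's noise barrier \cite{Bel}, and Lemma \ref{lem:path} starts from the standard arguments of \cite{BRT,ZH}.

\subsection{Organization of the paper}
Section \ref{sec:cond} lists the notation and the conditions. Section \ref{sec:loc} localizes the penalty. Sections \ref{sec:gauss} and \ref{sec:boot} give the Gaussian and Bootstrap approximations, and Section \ref{sec:lower} gives the lower bound. All proofs are in Section \ref{sec:proofs}.

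\section{Preliminaries and regularity conditions}\label{sec:cond}
Table \ref{tab} collects the notation. It refers to responses $y=Xb+e$, which covers both the data and the Bootstrap samples. Penalties are rescaled as $t=n^{1/2}\lambda$.

\begin{table}[ht]
\caption{Notation}\label{tab}
\begin{tabularx}{\linewidth}{lX}
\hline
Symbol & Meaning\\ \hline
$\ell$ & $\log(np)$; we take $n\ge8$, so that $\ell\ge2$\\
$\|v\|$, $\|v\|_0$ & Euclidean norm and number of non-zero entries\\
$\mathcal A$ & $\{j:\beta_j\ne0\}$\\
$X_{-k}$, $e_{-k}$ & the rows of $X$ and $e$ outside $I_k$, for $k=0,\dots,K$\\
$L_k$ & $n_k^{-1}X_{-k}^\top X_{-k}$\\
$W_k$ & $n^{1/2}n_k^{-1}X_{-k}^\top e_{-k}$, so that $W_0=K^{-1}(W_1+\dots+W_K)$\\
$u_k(t)$ & $n^{1/2}\big(\hb_k(n^{-1/2}t)-b\big)$\\
$\Gamma_k(t)$ & $n^{1/2}n_k^{-1}X_{-k}^\top\big(y-X\hb_k(n^{-1/2}t)\big)_{-k}=W_k-L_ku_k(t)$\\
$\TV(F,F')$ & $\sup_A|F(A)-F'(A)|$, over Borel sets $A$\\ \hline
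\end{tabularx}
\end{table}

Fix $\kappa\in(0,1)$ and $\eta\in(0,1/2)$. The letters $c$ and $C$ denote positive constants that depend only on $K$, $\kappa$ and $\eta$. The conditions are as follows.
\begin{enumerate}[label=(C.\arabic*)]
\item $|I_k|^{-1}\sum_{i\in I_k}(x_i^\top v)^2\ge\kappa\|v\|^2$ for $k=1,\dots,K$ and all $v$ with $\|v\|_0\le2d$.
\item Every submatrix of $X$ with $a$ rows and $a'$ columns has squared operator norm at most $\kappa^{-1}(a+a')\ell$.
\item The $\eps_i$ are independent, $\E\eps_i=0$ and $\E e^{\kappa|\eps_i|}\le2$. The law of each $\eps_i$ dominates $\kappa$ times Lebesgue measure on some interval of length $\kappa$.
\item $s\ge1$, $\|\beta\|_0\le s$ and $\|\beta\|_\infty\le n$.
\end{enumerate}

Condition (C.1) is a sparse eigenvalue condition on each fold. Both (C.1) and (C.2) hold with high probability for independent sub-Gaussian rows whose second moment matrices are bounded below. They do not imply the irrepresentable condition. Condition (C.3) allows skewness, heteroscedasticity and atoms. It excludes purely discrete errors, for which $F$ is discrete and approximation in total variation cannot be expected.

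\begin{remark}
The loss in \eqref{lasso} is an average, as in \texttt{glmnet} and \cite{CLC}. In \cite{CD} it is a sum, which changes the penalty of the refit by the factor $(K-1)/K$. For bounded $p$ we have $\lambda_0=0$ below, and the proofs cover both conventions. For large $p$ we treat only \eqref{lasso}.
\end{remark}

\section{Localization of $\hl$}\label{sec:loc}
The first result identifies the part of the Lasso paths on which CV acts.

\begin{proposition}\label{prop:loc}
There is a constant $C$ with the following property. Suppose that (C.1)--(C.4) hold and $s\ell^C\le d$. Then there is a non-random $\lambda_0\ge0$ such that, with probability at least $1-1/n$,
\[
\hl\ge\lambda_0\qquad\text{and}\qquad\Big|\bigcup_{k=0}^K\ \bigcup_{\lambda\ge\lambda_0}\supp\hb_k(\lambda)\Big|\le\ell^Cs .
\]
\end{proposition}

The proof is in Section \ref{sec:main}. Compared with the sparsity bounds of \cite{CLC}, the proposition controls entire paths down to a non-random level. The same level also works for the Bootstrap samples, which is what allows us to compare the two experiments.

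\section{Gaussian approximation}\label{sec:gauss}
Let $F^G$ be the law of $T(y,\beta)$ when the $\eps_i$ are replaced by independent centred Gaussian variables with the same variances. Put $\gamma_0=\max_i|\E\eps_i^3|$.

\begin{theorem}\label{thm:gauss}
Suppose that (C.1)--(C.4) hold and $s\le n^{1/2-\eta}$. Then
\[
\TV(F,F^G)\le\ell^C\Big(\gamma_0\frac{s^{3/2}}{\sqrt n}+\frac{s^2}{n}\Big).
\]
\end{theorem}

The proof is in Section \ref{sec:main}. The law $F^G$ is not Gaussian, and it depends on $\beta$ and on $n$ unknown variances. So it cannot be used directly for inference, and we turn to the Bootstrap.

\section{Bootstrap approximation}\label{sec:boot}
Let $\xi_1,\dots,\xi_n$ be independent copies of a variable $\xi$, drawn independently of the data. We assume that $\E\xi^2=1$ and that $\xi$ satisfies (C.3). In the notation of \cite{DL,CD}, $\xi=G^*/\E G^*-1$. For a centre $b\in\R^p$, define
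\begin{equation}\label{ystar}
y_i^*=x_i^\top b+(y_i-x_i^\top b)\,\xi_i,\qquad i=1,\dots,n.
\end{equation}
Let $\hat F_b$ be the conditional law of $T(y^*,b)$ given the data. The whole procedure is rerun on $y^*$ with the same folds, and the $y_i^*$ serve both for training and for validation.

The usual centre is the thresholded Lasso $\tilde\beta_j=\hb_j\mathbf 1\{|\hb_j|>a_n\}$, and we write $\hat F=\hat F_{\tilde\beta}$. Put
\[
\gamma=\gamma_0\,|\E\xi^3-1| .
\]
Then $\gamma=0$ for every error law if $\xi=4G^*-1$ with $G^*\sim\mathrm{Beta}(1/2,3/2)$. Also $\gamma=0$ for every $\xi$ if the errors are symmetric.

\begin{theorem}\label{thm:boot}
There is a constant $C$ with the following property. Suppose that (C.1)--(C.4) hold with $s=\|\beta\|_0\le n^{1/2-\eta}$, and that
\begin{equation}\label{betamin}
a_n\ge\ell^C(s/n)^{1/2},\qquad\min_{j\in\mathcal A}|\beta_j|>2a_n .
\end{equation}
Then
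\begin{equation}\label{rate}
\E\,\TV(\hat F,F)\le r_n:=\ell^C\,\frac{s+\gamma s^{3/2}}{\sqrt n}.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:main}. With Beta weights, the Bootstrap is thus consistent for $s\le n^{1/2-\eta}$ and $\log p\le n^c$. With the exponential weights of \cite{CD}, the theorem gives consistency for $s$ up to nearly $n^{1/3}$. In either case $a_n=n^{-1/4}$ satisfies the first part of \eqref{betamin} when $\log p\le n^c$.

Some condition on signal strength is needed to estimate $F$. Even for a non-random penalty, the law of the Lasso cannot be estimated uniformly over small coefficients \cite{PL}. A test of a given value of $\beta$ does not have this problem.

\begin{theorem}\label{thm:null}
Suppose that (C.1)--(C.4) hold and $s\le n^{1/2-\eta}$. Then $\E\,\TV(\hat F_\beta,F)\le r_n$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\varphi:\R^{1+p}\to\R$ be Borel and let $\alpha\in(0,1)$. Let $\hat c$ be the $(1-\alpha)$-quantile of $\varphi$ under $\hat F$ in the setting of Theorem \ref{thm:boot}, or under $\hat F_\beta$ in the setting of Theorem \ref{thm:null}. Then
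\[
\PP\big(\varphi(T(y,\beta))\le\hat c\big)\ge1-\alpha-2r_n^{1/2}.
\]
If $\varphi(T(y,\beta))$ has a continuous law, this probability is also at most $1-\alpha+2r_n^{1/2}$.
\end{corollary}

The first case covers percentile intervals, simultaneous bands and regions in any norm. In the second case, inverting the tests gives a confidence set whose coverage holds uniformly over all $\beta$ satisfying (C.4).

For random designs and a finite grid, the cap $d$ is not needed.

\begin{theorem}\label{thm:random}
Suppose that the pairs $(x_i,\eps_i)$ are independent, and that $\E(x_i^\top v)^2\ge\kappa$ and $\E e^{\kappa(x_i^\top v)^2}\le2$ for all unit vectors $v$. Suppose that (C.3) holds conditionally on $X$, and that $\Lambda$ has at most $n$ points. Minimize $H$ over all of $\Lambda$, using in each problem a solution with at most $n$ non-zero entries, chosen by a fixed rule from the data of that problem. Round the entries of $\tilde\beta$ to the nearest multiples of $1/n$.

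Then Theorems \ref{thm:boot} and \ref{thm:null} hold without assuming (C.1) and (C.2). Here $F$ is the conditional law given $X$, $\gamma_0$ is a uniform bound on the conditional third moments, and the expectation includes $X$.
\end{theorem}

\section{Optimality of the rate}\label{sec:lower}
For $\sigma\in\{1,2\}^n$, let $F_\sigma$ be the law of $T(y,\beta)$ when the $\eps_i$ are independent $N(0,\sigma_i)$ variables, $\sigma_i$ being the variance.

\begin{theorem}\label{thm:lower}
There are constants $c$ and $C$ with the following property. Suppose that (C.1), (C.2) and (C.4) hold with $s=\|\beta\|_0$, that $s\ell^C\le d$, and that $\min_{j\in\mathcal A}|\beta_j|>\ell^C(s/n)^{1/2}$. Then every estimator $\check F$, even one that knows $\beta$, satisfies
\[
\max_{\sigma\in\{1,2\}^n}\E_\sigma\TV(\check F,F_\sigma)\ge c\min\Big(1,\frac s{\sqrt n}\Big).
\]
\end{theorem}

The lower bound holds for each such design and each such $\beta$. With Theorem \ref{thm:boot}, it determines the minimax rate up to logarithms for $s\le n^{1/2-\eta}$, and it rules out uniformly consistent estimation for $s\ge\sqrt n$. We have not optimized the power of $\ell$. We also do not know whether the term $\gamma s^{3/2}$ in \eqref{rate} is necessary.

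\section{Proofs}\label{sec:proofs}
We write $a\lesssim a'$ for $a\le\ell^Ca'$. Since $\ell\ge2$, this absorbs constant factors. An event holds \emph{with high probability} (w.h.p.) if its complement has probability $\lesssim n^{-2}$.

In Section \ref{sec:lemloc} we assume $s\ell^{C_0}\le d$. In Sections \ref{sec:lemgauss} and \ref{sec:lemboot} we assume $s\ell^{C_0}\le\sqrt n$ and $s\le n^{1/2-\eta}$. The constant $C_0$ is large and is chosen after all the others. Nothing is lost in the upper bounds, which are trivial when $s\ell^{C_0}>\sqrt n$. In particular $n$ may be taken large.

Besides the inequalities of Hoeffding, Bernstein and Chernoff, we use four known facts. The constants in them are absolute.
\begin{enumerate}[label=(F\arabic*)]
\item \cite[Theorems 2.1 and 2.2]{FGL} Let $Y_i$ be independent and centred, with $\sum\E Y_i^2=1$ and $|\E Y_i^r|\le\frac12r!\,\epsilon^{r-2}\E Y_i^2$ for all $r\ge3$, where $\epsilon\le1/2$. Then, for $0\le z\le c/\epsilon$,
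\[
\Big|\log\frac{\PP(\sum Y_i>z)}{1-\Phi(z)}\Big|\le C\big(z^3\epsilon+(1+z)\epsilon|\log\epsilon|\big).
\]
\item \cite{Tal} A convex $1$-Lipschitz function of independent variables in $[-a,a]$ differs from its median by more than $z$ with probability at most $4\exp(-z^2/16a^2)$.
\item \cite{BLP}, see also \cite{ILHV}. Let $g:\{-1,1\}^n\to\R$, let $\sigma$ be uniform, and let $\sigma^i$ be $\sigma$ with the $i$th sign changed. Then $\E|g-\E g|\le C\,\E\big(\sum_i(g(\sigma)-g(\sigma^i))^2\big)^{1/2}$.
\item \cite[Theorem 1.1]{DMR} For positive definite $\Sigma$ and $\Sigma'$, with $\|\cdot\|_F$ the Frobenius norm,
\[
\TV\big(N(0,\Sigma),N(0,\Sigma')\big)\ge c\min\big(1,\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_F\big).
\]
\end{enumerate}

\subsection{Requisite lemmas related to Section \ref{sec:loc}}\label{sec:lemloc}
For a positive integer $M$ put $\|v\|_M=\|v\|+M^{-1/2}\|v\|_1$. A vector is $M$-sparse if $\|v\|_0\le M$.

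\begin{lemma}\label{lem:design}
\begin{enumerate}[label=(\alph*)]
\item If $|A|\le2n$, then $\|(L_kv)_A\|^2\lesssim v^\top L_kv$. If $\|v\|_0\le2n$, then $\|Xv\|^2\lesssim n\|v\|^2$.
\item $(v^\top L_kv)^{1/2}\ge\kappa^{1/2}\|v\|-\ell^Cd^{-1/2}\|v\|_1$ for all $v$.
\item If $M\le\sqrt n$ and $\|v\|_M\le1$, then $\max_i|x_i^\top v|\lesssim M^{1/2}$ and $\sum_i(x_i^\top v)^4\lesssim n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (C.2). Order the coordinates of $v$ by decreasing magnitude and cut them into blocks of size $M$. The norms of all blocks but the first add up to at most $M^{-1/2}\|v\|_1$. Hence
\begin{equation}\label{blocks}
v\text{ is a sum of $M$-sparse vectors whose norms add up to at most }\|v\|_M .
\end{equation}
For (b), take $M=d$, and apply (C.1) to the first block and (a) to the others. For (c), by \eqref{blocks} we may assume that $v$ is an $M$-sparse unit vector. Let $z_1\ge z_2\ge\cdots$ be the numbers $|x_i^\top v|$ in decreasing order. Then (C.2) gives $iz_i^2\lesssim i+M$, that is,
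\begin{equation}\label{rearr}
z_i^2\lesssim1+M/i .
\end{equation}
Both claims follow, since $M^2\le n$.
\end{proof}

In the rest of this subsection $y=Xb+e$, with $\|b\|_0\le s$ and $\|b\|_\infty\le2n$. The vector $\Gamma_k(t)$ is the same for all solutions of \eqref{lasso}. The Karush--Kuhn--Tucker (KKT) conditions say that $\Gamma_k(t)$ is $t$ times a subgradient of $\|\cdot\|_1$ at the solution. For solutions at $t$ and $t'$, with $u=u_k(t)$ and $u'=u_k(t')$, they give
\[
(u-u')^\top L_k(u-u')\le|t-t'|\,\|u-u'\|_1 .
\]
If both solutions are $a$-sparse with $a\le d$, then (C.1) yields
\begin{equation}\label{lip}
\|u-u'\|\le\kappa^{-1}(2a)^{1/2}|t-t'| .
\end{equation}
In particular a $d$-sparse solution is unique among $d$-sparse solutions. If $\|W_k\|_\infty\lesssim1$, then the solution is zero for $t\ge n^3$, because $\|W_k+n^{1/2}L_kb\|_\infty\le n^3$.

\begin{lemma}\label{lem:path}
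Fix $k\in\{0,\dots,K\}$, $t_*\ge0$ and $\delta\in(0,1]$. Put $\delta_1=\delta/(1+t_*)$ and
\[
A=\supp(b)\cup\{j:|W_{k,j}|>t_*-\delta\}.
\]
Suppose that $1/\delta_1\lesssim1$, $\|W_k\|_\infty\lesssim1$ and $|A|\lesssim s$. Then there is a set $A^+$ with $|A^+|\lesssim s$ such that, for every $t\ge t_*$, the solution is unique and supported in $A^+$, and
\[
\|u_k(t)\|\lesssim(1+t)s^{1/2},\qquad t-|\Gamma_{k,j}(t)|\ge\delta_1/2\quad(j\notin A^+).
\]
\end{lemma}
\begin{proof}
We drop the index $k$. For $j\notin A$ and $t\ge t_*$ we have $t-|W_j|\ge t-t_*+\delta\ge\delta_1(1+t)$. Multiplying the KKT conditions by $u=u(t)$ gives
\[
u^\top Lu\le(\|W\|_\infty+t)\|u_A\|_1-\delta_1(1+t)\|u_{A^c}\|_1 .
\]
So $\|u\|_1\lesssim s^{1/2}\|u\|$, and Lemma \ref{lem:design}(b) gives $u^\top Lu\ge\kappa\|u\|^2/4$. It follows that
\begin{equation}\label{ubound}
\|u\|^2+u^\top Lu\lesssim(1+t)^2s .
\end{equation}

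Let $A(t)=\{j\notin A:t-|\Gamma_j(t)|<\delta_1(1+t)/2\}$. Every $j\in A(t)$ has $|(Lu)_j|>\delta_1(1+t)/2$. By \eqref{ubound} and Lemma \ref{lem:design}(a), every subset of $A(t)$ with at most $n$ elements has $\lesssim s$ elements. Hence $|A(t)|\lesssim s$. All solutions are supported in $A\cup A(t)$. By \eqref{lip} the solution is therefore unique, and $u(\cdot)$ is Lipschitz on $[t_*,\infty)$ with constant $\lesssim s^{1/2}$.

Now take $t_1\ge t_*$ and the interval $[t_1,2t_1+1]$, of length $1+t_1$. Let $A'$ be a set of at most $n$ indices, each of which lies in $A(t)$ for some $t$ in this interval. With $f=(Lu)_{A'}$ we have
\[
\tfrac14|A'|\,\delta_1^2(1+t_1)^2\le\sum_{j\in A'}\sup_tf_j(t)^2\le2\|f(t_1)\|^2+2(1+t_1)\int\|f'(t)\|^2\,dt\lesssim(1+t_1)^2s .
\]
So the union of the $A(t)$ over the interval has $\lesssim s$ elements. At most $C\log n$ such intervals cover $[t_*,n^3]$. Let $A^+$ be the union of $A$ and all $A(t)$ with $t\in[t_*,n^3]$. For $t\ge n^3$ the vector $\Gamma(t)$ is constant, so $t-|\Gamma_j(t)|$ increases. This proves the lemma.
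\end{proof}

Let $P_0$ be the law of $\eps$, and let $v_{kj}$ be the variance of $W_{k,j}$ under $P_0$. Condition (C.3) bounds the variances of the $\eps_i$ above and below, so $c\le v_{kj}\lesssim1$. For a large constant $C_1$, let $\mathcal P$ be the class of product laws of centred variables $e_1,\dots,e_n$ such that
\[
\E|e_i|^r\le\tfrac12r!\,(C_1\ell)^{r-2}\E e_i^2\quad(r\ge3),\qquad\big|\mathrm{Var}(W_{k,j})/v_{kj}-1\big|\le1/\ell\quad(k\ge1,\ j\le p).
\]
This class contains $P_0$ and the Gaussian law $P_G$ with the same variances. For $P\in\mathcal P$ and fixed $a\in\R^n$, Bernstein's inequality gives
\begin{equation}\label{bern}
|a^\top e|\lesssim\|a\|\quad\text{with probability at least }1-(np)^{-10}.
\end{equation}

Put $\delta=1/\ell$. Let $N(t)$ be the number of pairs $(k,j)$ with $k\ge1$ and $|W_{k,j}|>t$. For $t\ge0$ define
\[
\bar N(t)=\sum_{k\ge1,\,j}2\big(1-\Phi(t/v_{kj}^{1/2})\big),\qquad\mathcal E(t)=\max_{|A|\le n}\Big(\sum_{(k,j)\in A}(|W_{k,j}|-t)_+^2\Big)^{1/2},
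\]
where $A$ ranges over sets of such pairs with $k\ge1$. Given $D$ with $1\le D\lesssim s$, let $t_0=0$ if $Kp\le D$. Otherwise define $t_0$ by $\bar N(t_0)=D$. In both cases $t_0\lesssim1$.

\begin{lemma}\label{lem:count}
For $P\in\mathcal P$, w.h.p.\ $N(t_0-\delta)\lesssim D$ and, if $t_0>0$, also $\mathcal E(t_0)\ge c\,\delta D^{1/2}-\ell^C$. The constants do not depend on $D$.
\end{lemma}
\begin{proof}
Apply (F1) with $\epsilon\lesssim n^{-1/2}$. Up to the level $8\ell^{1/2}$, both tails of the standardized $W_{k,j}$ are within a factor $2$ of the normal tail. On this range the normal tail changes by a bounded factor when its argument moves by $O(\ell^{-1/2})$. Beyond $3\ell^{1/2}$ the two-sided tails are smaller than $1/p$. Hence, for $t,t'\ge0$ with $|t-t'|\le2\delta$,
\begin{equation}\label{md}
\E N(t')\le C\bar N(t)+K,\qquad\bar N(t)\le C\,\E N(t')+K .
\end{equation}

The function $\mathcal E(t)$ is convex in $e$, and by (C.2) its Lipschitz constant is $\lesssim1$. Condition on the event $\max_i|e_i|\le\ell^C$, which preserves independence, and apply (F2). This gives non-random numbers $m(t)$ and a constant $C_2$ with
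\begin{equation}\label{tal}
\PP\big(|\mathcal E(t)-m(t)|>\ell^{C_2}\big)\le(np)^{-2}.
\end{equation}
Moreover,
\begin{equation}\label{sandwich}
\delta^2\min\{N(t+\delta),n\}\le\mathcal E(t)^2\le N(t)\max_k\|W_k\|_\infty^2 .
\end{equation}

If $t_0\le2\delta$, then $Kp\le C\bar N(t_0)\le CD$ and the first claim is trivial. Otherwise take $t=t_0-2\delta$. By \eqref{md}, \eqref{bern}, Markov's inequality and the right side of \eqref{sandwich}, $\mathcal E(t)^2\lesssim D$ with probability at least $1/2$. So $m(t)^2\lesssim D$. Now \eqref{tal} and the left side of \eqref{sandwich} give the first claim.

Suppose that $t_0>0$, and put $a=(m(t_0)+\ell^{C_2})^2/\delta^2\ge1$. If $a<n$, then \eqref{tal} and \eqref{sandwich} give $\E N(t_0+\delta)\le a+1$, and \eqref{md} gives $D\le Ca$. If $a\ge n$, then $D\le a$. In both cases $m(t_0)\ge c\,\delta D^{1/2}-\ell^{C_2}$, and \eqref{tal} gives the second claim.
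\end{proof}

\begin{lemma}\label{lem:loc}
There are non-random numbers $t_0\ge0$, $\delta_1>0$, $\rho$ and an integer $M$, with $1/\delta_1\lesssim1$, $\rho\lesssim s^{1/2}$ and $s\le M\lesssim s$, such that the following hold w.h.p.\ for each $P\in\mathcal P$ and each $b$.
\begin{enumerate}[label=(\alph*)]
\item Every admissible minimizer $n^{-1/2}\hat t$ of $H$ satisfies $\hat t\ge t_0$ and $\max_{k\ge1}\|u_k(\hat t)\|\le\rho$.
\item There is a set $A^+$ with $|A^+|\le M$ such that $t-|\Gamma_{k,j}(t)|\ge\delta_1/2$ for all $t\ge t_0$, $0\le k\le K$ and $j\notin A^+$.
\item Suppose that $b$ has exactly $s$ non-zero entries, each larger than $n^{-1/2}\rho$ in absolute value. Then $\|u_0(\hat t)\|\le\rho$. If $b'$ is another such vector with the same signs, then w.h.p.\ $T(Xb+e,b)=T(Xb'+e,b')$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: a good penalty.} By \eqref{bern}, w.h.p.\ $\max_k\|W_k\|_\infty\le\bar w$ for a non-random $\bar w\lesssim1$. Apply Lemma \ref{lem:path} with $t_*=\bar w+1$ and $\delta=1$, so that $A=\supp(b)$. The set $n^{1/2}\Lambda$ contains a point $t_1\in[t_*,2t_*]$. This point is admissible, and $\|u_k(t_1)\|\lesssim s^{1/2}$ for all $k$.

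\emph{Step 2: the training fits at $\hat t$.} We have
\begin{equation}\label{Hexp}
H(n^{-1/2}t)-\|e\|^2=\sum_{k=1}^K\Big\{\frac1n\sum_{i\in I_k}(x_i^\top u_k(t))^2-\frac2{\sqrt n}\sum_{i\in I_k}e_i\,x_i^\top u_k(t)\Big\}.
\end{equation}
Fix $k$ and condition on $e_{-k}$. Consider the vectors $u_k(t)$ at those $t$ for which problem $k$ has a $d$-sparse solution. By \eqref{lip}, this set contains a $1/n$-net of itself with at most $n^6$ points. Apply \eqref{bern} on the net, and use Lemma \ref{lem:design}(a) and $\|e\|\lesssim n^{1/2}$ off the net. We find that w.h.p.\ the second term in the braces is $\lesssim1+\|u_k(t)\|$ in absolute value, for all admissible $t$. For these $t$, (C.1) gives
\begin{equation}\label{heldout}
\frac1n\sum_{i\in I_k}(x_i^\top u_k(t))^2\ge c\|u_k(t)\|^2 .
\end{equation}
By Step 1, \eqref{Hexp} is $\lesssim s$ at $t_1$, and hence at $\hat t$. Therefore $\max_{k\ge1}\|u_k(\hat t)\|\le\rho_0$ for a non-random $\rho_0\lesssim s^{1/2}$.

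\emph{Step 3: the choice of $t_0$.} For $t\le t_0$, the KKT conditions give $(|W_{k,j}|-t_0)_+\le|(L_ku_k(t))_j|$. So if $\hat t\le t_0$, Lemma \ref{lem:design}(a) gives $\mathcal E(t_0)\lesssim\rho_0$. No constant so far depends on $D$. We can thus take $D=s\ell^{C_3}$, with $C_3$ so large that this contradicts Lemma \ref{lem:count} when $t_0>0$. This proves (a) for any $\rho\ge\rho_0$.

\emph{Step 4: proof of (b).} Apply Lemma \ref{lem:path} with $t_*=t_0$ and $\delta=1/\ell$ for each $k$, and take the union of the sets $A^+$. The hypothesis $|A|\le s+N(t_0-\delta)\lesssim s$ holds by Lemma \ref{lem:count}. It holds for $k=0$ too, because $W_0$ is the average of $W_1,\dots,W_K$.

\emph{Step 5: proof of (c).} Here $\hb_1(n^{-1/2}\hat t)$ is non-zero on $A=\supp(b)$. So $\hat ts^{1/2}=\|\Gamma_1(\hat t)_A\|\lesssim s^{1/2}$, that is, $\hat t\lesssim1$. Lemma \ref{lem:path} then gives $\|u_0(\hat t)\|\lesssim s^{1/2}$. Choose $\rho\ge\rho_0$ to be an upper bound for this norm.

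If $\|u\|\le\rho$, then $n^{1/2}b+u$ and $n^{1/2}b'+u$ have the same signs. So $u$ satisfies the KKT conditions for $b$ if and only if it does for $b'$. The set of admissible $t$ with $\max_{k\ge1}\|u_k(t)\|\le\rho$ is therefore the same in the two problems. On this set the $u_k(t)$ and the criterion \eqref{Hexp} are also the same, and by (a) it contains all minimizers of both problems. Hence the two problems have the same $\hat t$ and the same $u_0(\hat t)$.
\end{proof}

\subsection{Requisite lemmas related to Section \ref{sec:gauss}}\label{sec:lemgauss}
From now on $t_0$, $\delta_1$, $\rho$ and $M$ are those of Lemma \ref{lem:loc}. Put $h=\delta_1/(8\ell)$. Let $\zeta(z)=e^{-z}/z$ for $z>0$, and $\zeta(z)=\infty$ for $z\le0$. The function $e^{-\zeta}$ is infinitely differentiable on $\R$, with bounded derivatives.

For $y\in\R^n$ and $\tau=(k,j,\sigma)$, where $0\le k\le K$, $j\le p$ and $\sigma=\pm1$, define
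\[
g_\tau(y)=\inf_{t\ge t_0}\{t-\sigma\Gamma_{k,j}(t)\}\ge0,\qquad\zeta_j(y)=\sum_{k,\sigma}\zeta\big(g_{(k,j,\sigma)}(y)/h\big).
\]
Let $E_1,\dots,E_p$ be standard exponential variables, independent of each other and of everything else, and let $J=\{j:E_j\le\zeta_j(y)\}$. Given $y$, each set $J$ has probability
\begin{equation}\label{pi}
\pi_J(y)=\prod_{j\in J}\big(1-e^{-\zeta_j(y)}\big)\prod_{j\notin J}e^{-\zeta_j(y)} .
\end{equation}
Write $x_{iJ}$ for the restriction of $x_i$ to $J$, and put $Y_J(y)=(\sum_{i\in I_k}x_{iJ}y_i)_{k=1}^K$. The \emph{record} is the pair $(J,Y_J(y))$.

Let $y=X\beta+e$ with $e\sim P$. We denote by $F[P]$ the law of $T(y,\beta)$, and by $\mu[P]$ the law of the record restricted to $\{|J|\le M\}$. The norm of a measure is its total variation norm. We identify measures with their densities with respect to counting measure in $J$ and Lebesgue measure in $Y_J$, whenever these exist.

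For $|J|\le M$, consider also the problems \eqref{lasso} restricted to vectors supported in $J$. Their solutions are unique and depend on $y$ only through $Y_J(y)$. Define $\Gamma_k^J$, $g_\tau^J$ and $\zeta_j^J$ from these solutions by the same formulas, for all $j\le p$.

\begin{lemma}\label{lem:record}
\begin{enumerate}[label=(\alph*)]
\item For $|J|\le M$, formula \eqref{pi} remains true with $\zeta_j^J$ in place of $\zeta_j$. If $\pi_J(y)>0$, then $g_\tau^J(y)=g_\tau(y)$ for all $\tau$.
\item For $P,Q\in\mathcal P$ we have $\TV(F[P],F[Q])\le\|\mu[P]-\mu[Q]\|+\ell^Cn^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If \eqref{pi} is positive, then $|\Gamma_{k,j}(t)|<t$ for all $j\notin J$, all $k$ and all $t\ge t_0$. So the unrestricted solutions are supported in $J$, and they solve the restricted problems. Conversely, if the version of \eqref{pi} with $\zeta^J_j$ is positive, then the restricted solutions satisfy the unrestricted KKT conditions. In either case $\Gamma_k^J=\Gamma_k$ on $[t_0,\infty)$, and the two expressions agree. In the remaining case both are zero.

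(b) On the event in Lemma \ref{lem:loc}(b), every $j\notin A^+$ has $\zeta_j\le2(K+1)(np)^{-4}$. So w.h.p.\ $J\subset A^+$ and $|J|\le M$. Then every candidate $t\ge t_0$ is admissible, and all fits at such $t$ equal the restricted fits. These fits, and $H-\|y\|^2$, are functions of the record. Since w.h.p.\ all minimizers satisfy $\hat t\ge t_0$, it follows that w.h.p.\ $T(y,\beta)$ equals a function of the record. This function is the same for all $P\in\mathcal P$.
\end{proof}

Call a set $A\subset\{1,\dots,n\}$ \emph{spread} if
\[
n^{-1}\sum_{i\in A\cap I_k}(x_i^\top v)^2\ge c\|v\|^2\qquad\text{for all $k\ge1$ and all $M$-sparse }v .
\]
Suppose each point of a spread set is kept independently with probability at least $c$. By Hoeffding's inequality, w.h.p.\ each entry of the new Gram matrices is within $\ell^Cn^{-1/2}$ of its mean. As $M\ell^C\le\sqrt n$, the kept set is w.h.p.\ spread, with a smaller constant. We call this \emph{thinning}. In particular there is a partition of $\{1,\dots,n\}$ into two spread sets $B_1$ and $B_2$, which we fix.

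Let $q$ be the probability density proportional to $\exp(-1/(1-z^2))$ on $(-1,1)$; it satisfies $q\le1$. A product law is \emph{smooth on} a set if that set has a spread subset on which each coordinate can be written as
\begin{equation}\label{split}
e_l=V_l+S_lU_l,\qquad U_l\sim q\text{ independent of }(V_l,S_l),\qquad\PP(|S_l|\ge c)\ge c .
\end{equation}
Every variable satisfying (C.3) has such a representation, with $S_l$ equal to $\kappa/2$ with probability $\kappa^2/2$ and zero otherwise.

Fix $R=4+\lceil2/\eta\rceil$. A product law is \emph{regular} if it is smooth on both $B_1$ and $B_2$, and its coordinates are centred with $R$th absolute moments $\lesssim1$. The laws $P_0$ and $P_G$ are regular.

The next lemma is the main step. In it and below, $\sup_\theta$ is taken over vectors $\theta_1,\dots,\theta_r\in\R^p$ with $\|\theta_a\|_M\le1$.

\begin{lemma}\label{lem:deriv}
Let $B$ be $B_1$ or $B_2$, and let the errors outside $B$ have a product law that is smooth on $B^c$. For $e\in\R^B$, let $\mu_e$ be the measure $\mu$ obtained when the errors in $B$ are fixed at $e$. There is a map $f$ from $\R^B$ into $L^1$ of the record space, $R$ times continuously differentiable in each coordinate, with the following properties.

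First, $\sup_e\|f(e)-\mu_e\|\lesssim n^{-2}$. Second, for all $e$, all $k\ge1$, all $1\le r\le R$ and every seminorm $\mathcal N$ on $\R^{B\cap I_k}$,
\begin{equation}\label{deriv}
\int\mathcal N\Big(\big(\partial_i^rf(e)\big)_{i\in B\cap I_k}\Big)\lesssim\Big(\frac Mn\Big)^{r/2}\sup_\theta\,\mathcal N\Big(\Big(\prod_{a=1}^rx_i^\top\theta_a\Big)_{i\in B\cap I_k}\Big).
\end{equation}
In particular, $\|\partial_i^Rf(e)\|\lesssim(M/\sqrt n)^R\lesssim n^{-2}$.
\end{lemma}
\begin{proof}
Let $I\subset B^c$ be the set of indices in \eqref{split} with $|S_l|\ge c$. By thinning, $I$ is w.h.p.\ spread. Condition on all the randomness in the errors outside $B$, except $U=(U_l)_{l\in I}$. If $I$ is spread, let $f(e)$ be the conditional version of $\mu_e$, and otherwise let $f(e)=0$. The required map is the average of these conditional maps, so the first property holds. It suffices to prove \eqref{deriv} conditionally, with $I$ spread. The response is now $y(U)=y^0+\sum_{l\in I}S_lU_l\iota_l$, where $y^0$ is fixed and $\iota_l$ denotes a coordinate vector.

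\emph{Step 1: a change of variables.} Fix $k\ge1$ and $J$ with $|J|\le M$. Sums over $l$ now run over $I\cap I_k$. The matrix $G=n^{-1}\sum_lx_{lJ}x_{lJ}^\top$ satisfies $\|G^{-1}\|\le C$. As this holds for every fold, $U\mapsto Y_J(y(U))$ is onto, and $f(e)$ has a density.

For $i\in B\cap I_k$, define $a_i\in\R^n$ by $a_{il}=n^{-1}x_{lJ}^\top G^{-1}x_{iJ}$ for $l\in I\cap I_k$, and by zero elsewhere. Then $Y_J(\iota_i-a_i)=0$. In the integral over $U$ that defines $f(e+z\iota_i)$, replace $U_l$ by $U_l-za_{il}/S_l$. This shows that $f(e+z\iota_i)$ is the image of the density
\[
\varpi_{i,z}(J,U)=\pi_J\big(y(U)+z(\iota_i-a_i)\big)\prod_{l\in I}q(U_l-za_{il}/S_l)
\]
under the map $(J,U)\mapsto(J,Y_J(y(U)))$. This map depends on neither $i$ nor $z$.

\emph{Step 2: smoothness in $z$.} We use Lemma \ref{lem:record}(a). Moving $y$ along $\iota_i-a_i$ leaves the restricted fits unchanged, and so leaves $\zeta_j^J$ unchanged for $j\in J$. For $\tau=(k',j,\sigma)$ with $j\notin J$, it shifts $\Gamma^J_{k',j}(t)$ by an amount that does not depend on $t$. Hence
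\[
g_\tau^J\big(y+z(\iota_i-a_i)\big)=g^J_\tau(y)+zn^{-1/2}x_i^\top\theta_\tau,\qquad\theta_\tau=-\sigma\mathbf 1\{k'\ne k\}\frac n{n_{k'}}(\iota_j-\Pi\iota_j).
\]
Here $\Pi v=G^{-1}n^{-1}\sum_lx_{lJ}x_l^\top v$, regarded as a vector in $\R^p$ supported in $J$. By (C.2) and \eqref{blocks}, $\|\Pi v\|_M\lesssim\|v\|_M$ for all $v$. In particular $\|\theta_\tau\|_M\lesssim1$. Similarly,
\[
a_{il}/S_l=n^{-1/2}x_i^\top\theta_l,\qquad\theta_l=n^{-1/2}S_l^{-1}G^{-1}x_{lJ},\qquad\|\theta_l\|_M\lesssim(M/n)^{1/2}.
\]
Thus $\varpi_{i,z}$ is infinitely differentiable in $z$, with bounded derivatives and bounded support in $U$. We may differentiate under the integral.

At $z=0$, $\varpi=\varpi_{i,0}$ is the joint density of $(J,U)$ on $\{|J|\le M\}$. Where $\varpi=0$, all derivatives in $z$ vanish at $z=0$. Where $\varpi>0$, the $r$th derivative is $\varpi\,\Xi_{i,r}$. Here $\Xi_{i,r}$ is a fixed linear combination of products $\omega_{i,m_1}\omega_{i,m_2}\cdots$ with $m_1+m_2+\dots=r$, and
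\begin{equation}\label{omega}
\omega_{i,m}=\partial_z^m\log\varpi_{i,z}\big|_{z=0}=n^{-m/2}\Big\{\sum_{\tau:\,j\notin J}\alpha_{\tau,m}(x_i^\top\theta_\tau)^m+\sum_l\alpha_{l,m}(x_i^\top\theta_l)^m\Big\}.
\end{equation}
The coefficients are $\alpha_{\tau,m}=-h^{-m}\zeta^{(m)}(g_\tau/h)$ and $\alpha_{l,m}=(-1)^m(\log q)^{(m)}(U_l)$. They do not depend on $i$.

\emph{Step 3: an envelope.} Put $\bar\mu=\sum_j(1-e^{-\zeta_j})$ and
\[
Z=1+\max_jE_j+\max_l\frac1{1-U_l^2}+\max_j\Big|n^{-1/2}\sum_lS_l^{-1}x_{lj}\alpha_{l,1}\Big|+\frac{\bar\mu}M .
\]
We claim that $\E[Z^a\mathbf 1\{|J|\le M\}]\lesssim1$ for each fixed $a$. The variables in the first two maxima have exponential tails. For the third, note that $\alpha_{l,1}$ is odd in $U_l$ and is at most $C(1-U_l^2)^{-2}$ in absolute value. So Hoeffding's inequality applies given the $|U_l|$. Finally, given $U$, the size $|J|$ is a sum of independent indicators with mean $\bar\mu$. Therefore $\PP(|J|\le M\mid U)\le e^{-\bar\mu/8}$ when $\bar\mu\ge2M$. This proves the claim.

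\emph{Step 4: the coefficients.} For $z>0$ we have
\[
|\zeta^{(m)}(z)|\le C\zeta(z)(1+1/z)^m,\qquad1/z\le1+3\zeta(z),\qquad z\le(1+z)(1-e^{-z}).
\]
For $j\notin J$ we have $\zeta_j<E_j\le Z$. Hence $|\alpha_{\tau,m}|\lesssim Z^m\zeta(g_\tau/h)$ and $\sum_{j\notin J}\zeta_j\le(1+Z)\bar\mu\le2MZ^2$. Consequently
\[
\max_\tau|\alpha_{\tau,m}|\lesssim Z^{m+1},\qquad\sum_\tau|\alpha_{\tau,m}|\lesssim MZ^{m+2},\qquad\max_l|\alpha_{l,m}|\lesssim Z^{m+1}.
\]
For $m\ge2$ this gives
\[
\sum_\tau|\alpha_{\tau,m}|\,\|\theta_\tau\|_M^m+\sum_l|\alpha_{l,m}|\,\|\theta_l\|_M^m\lesssim Z^{m+2}\big(M+n(M/n)^{m/2}\big)\lesssim Z^{3m}M^{m/2}.
\]
For $m=1$, the expression in braces in \eqref{omega} equals $x_i^\top\psi$, where
\[
\psi=(v-\Pi v)+G^{-1}n^{-1/2}\sum_lS_l^{-1}x_{lJ}\alpha_{l,1}
\]
for a vector $v$ with $\|v\|_\infty\lesssim Z^2$ and $\|v\|_1\lesssim MZ^3$. So $\|\psi\|_M\lesssim Z^3M^{1/2}$.

\emph{Step 5: conclusion.} By Step 4, the vector $(\Xi_{i,r})_i$ is a linear combination of vectors $(\prod_{a\le r}x_i^\top\theta_a)_i$ with $\|\theta_a\|_M\le1$. The absolute values of the coefficients add up to $\lesssim Z^{3r}(M/n)^{r/2}$. By Step 1, $\partial_i^rf(e)$ is $f(e)$ times the conditional expectation of $\Xi_{i,r}$ given the record. Jensen's inequality bounds the left side of \eqref{deriv} by $\E[\mathcal N((\Xi_{i,r})_i)\mathbf 1\{|J|\le M\}]$, and Step 3 gives \eqref{deriv}.

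The same argument bounds the derivatives of order $R+1$ uniformly, which justifies averaging the conditional maps. The last assertion follows from Lemma \ref{lem:design}(c) and $M\lesssim n^{1/2-\eta}$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $P'$, $Q'$ and $\nu$ be centred laws on $\R$ whose $R$th absolute moments are at most $w^R$. There are numbers $c_2,\dots,c_{R-1}$ with $|c_r|\le Cw^r$, and with $c_r=\int z^rd(P'-Q')/r!$ for $r=2,3$, such that
\[
\Big\|\int\phi\,d(P'-Q')-\sum_{r=2}^{R-1}c_r\int\phi^{(r)}d\nu\Big\|\le Cw^R\sup_z\|\phi^{(R)}(z)\|
\]
for every $R$ times continuously differentiable map $\phi$ from $\R$ into a Banach space.
\end{lemma}
\begin{proof}
Put $m_\nu(z)=\sum_{r<R}(z^r/r!)\int x^rd\nu(x)$, and define $m_{P'}$ and $m_{Q'}$ likewise. Let $c_r$ be the coefficients of the formal power series $(m_{P'}-m_{Q'})/m_\nu$. Since $m_\nu=1+O(z^2)$, they have the stated properties. The left side vanishes for $\phi(z)=z^a$ with $a<R$. So we may subtract from $\phi$ its Taylor polynomial of degree $R-1$ at zero. After that, $\|\phi^{(r)}(z)\|\le|z|^{R-r}\sup\|\phi^{(R)}\|$ for $0\le r<R$, and the bound follows.
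\end{proof}

\begin{lemma}\label{lem:compare}
Let $P$ and $Q$ be regular, and put
\[
\Delta_r=\max_{B\in\{B_1,B_2\}}\ \max_{k\ge1}\ \sup_\theta\Big|\frac1n\sum_{i\in B\cap I_k}\Big(\int z^rd(P_i-Q_i)\Big)\prod_{a=1}^rx_i^\top\theta_a\Big| .
\]
Then $\|\mu[P]-\mu[Q]\|\lesssim s\Delta_2+s^{3/2}n^{-1/2}\Delta_3+s^2/n$.
\end{lemma}
\begin{proof}
Change the coordinates in $B_1$ first, and then those in $B_2$. While one half $B$ changes, the law on the other half is fixed and smooth. So we may replace $\mu_e$ by the map $f$ of Lemma \ref{lem:deriv}, at a cost $\lesssim n^{-2}$.

For $z\in[0,1]$ let $\nu_z=\bigotimes_{i\in B}(zP_i+(1-z)Q_i)$. The derivative of $\int f\,d\nu_z$ in $z$ is a sum over $i$, whose $i$th term is the same integral with the $i$th factor replaced by $P_i-Q_i$. Apply Lemma \ref{lem:expand} to this term, with $\nu$ the $i$th factor of $\nu_z$. We obtain
\[
\Big\|\frac d{dz}\int f\,d\nu_z\Big\|\le\sum_{r=2}^{R-1}\sup_e\Big\|\sum_{i\in B}c_{i,r}\,\partial_i^rf(e)\Big\|+\ell^Cn^{-1},\qquad|c_{i,r}|\lesssim1 .
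\]
Use \eqref{deriv} in each fold, with $\mathcal N(v)=|\sum_ic_{i,r}v_i|$. The terms $r=2$ and $r=3$ are $\lesssim M\Delta_2$ and $\lesssim M^{3/2}n^{-1/2}\Delta_3$. For $r\ge4$, Lemma \ref{lem:design}(c) and H\"older's inequality give the bound $(M/n)^{r/2}\,nM^{(r-4)/2}\le M^2/n$, up to a power of $\ell$. Since $M\lesssim s$, the lemma follows.
\end{proof}

\subsection{Requisite lemmas related to Section \ref{sec:boot}}\label{sec:lemboot}
For $w\in\R^n$ let $P^w$ be the law of $(w_i\xi_i)_{i\le n}$. Let $\bar P$ be the unconditional law of $(\eps_i\xi_i)_{i\le n}$.

By (C.3), $\PP(|\eps_i|\ge\kappa/4)\ge\kappa^2/2$. Multiplying the representation \eqref{split} of $\xi_i$ by $\eps_i$ shows that $\bar P$ is regular. In the same way, $P^w$ is smooth on $B$ whenever $\{i\in B:|w_i|\ge\kappa/8\}$ is spread.

\begin{lemma}\label{lem:resid}
With high probability, the following holds for every $s$-sparse $v$ with $\|v\|\le2n^{-1/2}\rho$. For $w=\eps-Xv$, the law $P^w$ is regular, it belongs to $\mathcal P$, and
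\[
\|\mu[P^w]-\mu[P^\eps]\|\lesssim s^2/n .
\]
\end{lemma}
\begin{proof}
Truncation and Hoeffding's inequality show that w.h.p.\ $\max_i|\eps_i|\le C\ell$ and
\[
\max_{j,k}\Big|n^{-1}\sum_{i\notin I_k}x_{ij}^2(\eps_i^2-\E\eps_i^2)\Big|\lesssim n^{-1/2}.
\]
By thinning, w.h.p.\ the set $\{i\in B:|\eps_i|\ge\kappa/4\}$ is spread for both halves $B$. By Lemma \ref{lem:design}(c), $\|Xv\|_\infty\lesssim s/\sqrt n$, which is at most any given negative power of $\ell$ if $C_0$ is large. These facts show that $P^w$ is regular and lies in $\mathcal P$.

Next we show that w.h.p., for both halves $B$ and all $k$,
\begin{equation}\label{cubic}
\sup_\theta\Big|\sum_{i\in B\cap I_k}\eps_i\prod_{a=1}^3x_i^\top\theta_a\Big|\lesssim(Mn)^{1/2}.
\end{equation}
By \eqref{blocks} and multilinearity it suffices to take $M$-sparse unit vectors $\theta_a$. At the cost of a constant factor we may take them from $1/8$-nets, which leaves at most $\exp(CM\ell)$ triples. Fix one triple. By \eqref{rearr}, the product is $\lesssim1$ outside a set of at most $3M$ indices. By (C.2) and Lemma \ref{lem:design}(c), those indices contribute $\lesssim M^{3/2}\max_i|\eps_i|\lesssim(Mn)^{1/2}$. By Bernstein's inequality, the others contribute $\lesssim(Mn)^{1/2}$ with probability at least $1-\exp(-C'M\ell)$, for any given constant $C'$. A union bound proves \eqref{cubic}.

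Now apply Lemma \ref{lem:compare} to $P^w$ and $P^\eps$. We have $w_i^2-\eps_i^2=-2\eps_ix_i^\top v+(x_i^\top v)^2$ and $|w_i^3-\eps_i^3|\lesssim|x_i^\top v|$. Also $\|v\|_M\lesssim(s/n)^{1/2}$. So \eqref{cubic} and Lemma \ref{lem:design}(c) give $\Delta_2\lesssim s/n$ and $\Delta_3\lesssim(s/n)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:quench}
$\E\|\mu[P^\eps]-\mu[\bar P]\|\lesssim s/\sqrt n$.
\end{lemma}
\begin{proof}
Let $\eps'$ be an independent copy of $\eps$. Since $\mu[\bar P]=\E\mu[P^{\eps'}]$, it suffices to bound $\E\|\mu[P^\eps]-\mu[P^{\eps'}]\|$. By the triangle inequality we may resample one half $B$ at a time.

Condition on the $\eps_i$ outside $B$. With high probability $P^\eps$ is smooth on $B^c$. On this event let $f$ be the map of Lemma \ref{lem:deriv}, and for $w\in\R^B$ put $\phi(w)=\int f\,dP^w$. In the rest of the proof $\eps$ and $\eps'$ stand for their restrictions to $B$. We must bound $\E\|\phi(\eps)-\phi(\eps')\|$.

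Let $\eps^{(i)}$ be $\eps$ with its $i$th entry replaced by $\eps_i'$. At almost every point of the record space,
\begin{equation}\label{es}
\E|\phi(\eps)-\phi(\eps')|\le C\,\E\Big(\sum_{i\in B}\big|\phi(\eps)-\phi(\eps^{(i)})\big|^2\Big)^{1/2}.
\end{equation}
To see this, take a sign vector $\sigma$ and let $\eps^\sigma$ have $i$th entry $\eps_i$ if $\sigma_i=1$, and $\eps_i'$ otherwise. The pair $(\eps^\sigma,\eps^{-\sigma})$ has the same law as $(\eps,\eps')$. Put $g(\sigma)=\phi(\eps^\sigma)$, and take $\sigma$ uniform. The left side of \eqref{es} is $\E|g(\sigma)-g(-\sigma)|\le2\E|g-\E_\sigma g|$. Applying (F3) given $(\eps,\eps')$ proves \eqref{es}.

Put $\bar\eps=\max_i(|\eps_i|+|\eps_i'|)$, all of whose fixed moments are $\lesssim1$. Given $(\eps,\eps')$, apply Lemma \ref{lem:expand} with $P'=\nu$ the law of $\eps_i\xi$, and $Q'$ the law of $\eps_i'\xi$. This gives
\[
\phi(\eps)-\phi(\eps^{(i)})=\sum_{r=2}^{R-1}c_{i,r}\int\partial_i^rf\,dP^\eps+\mathrm{rem}_i,\qquad|c_{i,r}|\le C\bar\eps^{\,r},\quad\|\mathrm{rem}_i\|\lesssim\bar\eps^{\,R}n^{-2}.
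\]
Insert this in \eqref{es} and integrate over the record space. The remainders contribute $\lesssim n^{-1}$. For the term of order $r$, use Minkowski's inequality and \eqref{deriv} with $\mathcal N$ the Euclidean norm. By Lemma \ref{lem:design}(c), $\sum_i\prod_{a\le r}(x_i^\top\theta_a)^2\lesssim nM^{r-2}$. So this term is
\[
\lesssim(M/n)^{r/2}\big(nM^{r-2}\big)^{1/2}=(M/\sqrt n)^{r-1}\le M/\sqrt n .\qedhere
\]
\end{proof}

\subsection{Proofs of main results}\label{sec:main}

\subsubsection{Proof of Proposition \ref{prop:loc}}
Apply Lemma \ref{lem:loc}(a) and (b) with $P=P_0$ and $b=\beta$, and put $\lambda_0=n^{-1/2}t_0$. By the KKT conditions, all solutions with $\lambda\ge\lambda_0$ are supported in $A^+$.\qed

\subsubsection{Proof of Theorem \ref{thm:gauss}}
The laws $P_0$ and $P_G$ are regular and belong to $\mathcal P$. For this pair $\Delta_2=0$, and Lemma \ref{lem:design}(c) gives $\Delta_3\lesssim\gamma_0$. Now apply Lemmas \ref{lem:compare} and \ref{lem:record}(b).\qed

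\subsubsection{Proof of Theorem \ref{thm:null}}
We have $\hat F_\beta=F[P^\eps]$ and $F=F[P_0]$. By Lemma \ref{lem:resid} with $v=0$, w.h.p.\ $P^\eps\in\mathcal P$. By Lemma \ref{lem:record}(b) it suffices to bound $\E\|\mu[P^\eps]-\mu[P_0]\|$.

For the pair $\bar P$ and $P_0$ we have $\Delta_2=0$. We also have $\Delta_3\lesssim\gamma$, because $\E(\eps_i\xi_i)^3-\E\eps_i^3=(\E\xi^3-1)\E\eps_i^3$. Lemmas \ref{lem:quench} and \ref{lem:compare} therefore give
\begin{equation}\label{core}
\E\|\mu[P^\eps]-\mu[P_0]\|\lesssim\frac s{\sqrt n}+\gamma\frac{s^{3/2}}{\sqrt n}+\frac{s^2}n .
\end{equation}
The last term is smaller than the first.\qed

\subsubsection{Proof of Theorem \ref{thm:boot}}
Choose $C$ in \eqref{betamin} so that $a_n\ge2n^{-1/2}\rho$. By Lemma \ref{lem:loc}(c), w.h.p.\ $\|\hb-\beta\|\le n^{-1/2}\rho$. On this event $\tilde\beta$ is the restriction of $\hb$ to $\mathcal A$. It has the same signs as $\beta$, its non-zero entries exceed $a_n$ in absolute value, and $\|\tilde\beta\|_\infty\le2n$. Moreover $v=\tilde\beta-\beta$ is $s$-sparse, with $\|v\|\le n^{-1/2}\rho$.

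Fix data in this event and in the event of Lemma \ref{lem:resid}. The Bootstrap responses are $y^*=X\tilde\beta+e$, where $e\sim P^w$ with $w=\eps-Xv$, and $P^w\in\mathcal P$. Lemma \ref{lem:loc}(c), applied with $b=\tilde\beta$ and $b'=\beta$, gives $\TV(\hat F,F[P^w])\lesssim n^{-2}$. By Lemmas \ref{lem:record}(b) and \ref{lem:resid},
\[
\TV(\hat F,F)\lesssim n^{-2}+\|\mu[P^w]-\mu[P_0]\|\lesssim s^2/n+\|\mu[P^\eps]-\mu[P_0]\| .
\]
Take expectations and use \eqref{core}.\qed

\subsubsection{Proof of Corollary \ref{cor}}
Put $a=r_n^{1/2}$, and let $c(\pi)$ be the $\pi$-quantile of $\varphi$ under $F$, with $c(\pi)=-\infty$ for $\pi\le0$ and $c(\pi)=\infty$ for $\pi>1$. By Markov's inequality, the total variation error is at most $a$ with probability at least $1-a$. On that event $c(1-\alpha-a)\le\hat c\le c(1-\alpha+a)$. Both claims follow.\qed

\subsubsection{Proof of Theorem \ref{thm:random}}
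Take $d=\lceil\sqrt n\rceil$. The variables $(x_i^\top v)^2$ are sub-exponential. Bernstein's inequality, with a union bound over row sets and over nets of sparse unit vectors, shows that (C.1) and (C.2) hold w.h.p.\ with a smaller $\kappa$. So Theorems \ref{thm:boot} and \ref{thm:null} apply to the capped procedure, conditionally on $X$. Rounding moves $\tilde\beta$ by at most $s^{1/2}/n$, which does not affect the proof of Theorem \ref{thm:boot}. It remains to show that the capped and uncapped procedures agree w.h.p., on the data and on the Bootstrap sample.

Steps 1--3 of the proof of Lemma \ref{lem:loc} use the cap in three places. It makes $u_k(t)$ $2n$-sparse, which is still true. It provides a net, which can be replaced by the finite set $\Lambda$. Finally, it gives \eqref{heldout}. Suppose that \eqref{heldout} holds for all $k$ and all $t\in n^{1/2}\Lambda$. Then those steps, with suitably enlarged constants, show that w.h.p.\ all uncapped minimizers satisfy $\hat t\ge t_0$. The same holds for the capped minimizers. Every candidate $t\ge t_0$ is admissible with unique solutions, so the two procedures agree.

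For a fixed vector in place of $u_k(t)$, Bernstein's inequality shows that \eqref{heldout} fails with probability at most $e^{-cn}$. For the original data, $u_k(t)$ is independent of the rows in $I_k$, so a union bound over $k$ and $t$ suffices. The same independence holds for the responses \eqref{ystar} with any non-random centre $b$, including $b=\beta$. With high probability, the rounded $\tilde\beta$ is supported in $\mathcal A$ and lies within distance $1$ of $\beta$. It then takes one of at most $(3n)^s$ values. A further union bound gives failure probability at most $Kn(3n)^se^{-cn}\le n^{-2}$, over the data and the weights together. By Fubini's theorem, removing the cap changes the expected total variation error by $\lesssim n^{-2}$.\qed

\subsubsection{Proof of Theorem \ref{thm:lower}}
Decreasing $\kappa$ if necessary, (C.3) holds for every $\sigma$. By Lemma \ref{lem:loc}(c), with probability at least $1-1/n$ the estimator $\hb$ has the correct signs on $\mathcal A$. The KKT conditions then give
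\[
(W_0)_{\mathcal A}=\big(L_0\,n^{1/2}(\hb-\beta)\big)_{\mathcal A}+n^{1/2}\hl\,\mathrm{sgn}(\beta_{\mathcal A}).
\]
The right side is a fixed function of $T(y,\beta)$.

Let $L_{\mathcal A}$ be the $\mathcal A\times\mathcal A$ block of $L_0$, and put $\tilde x_i=L_{\mathcal A}^{-1/2}x_{i\mathcal A}$. The vector $L_{\mathcal A}^{-1/2}(W_0)_{\mathcal A}$ is centred Gaussian with covariance $\Sigma_\sigma=n^{-1}\sum_i\sigma_i\tilde x_i\tilde x_i^\top$. The eigenvalues of $\Sigma_\sigma$ lie in $[1,2]$. By (F4),
\begin{equation}\label{sep}
\TV(F_\sigma,F_{\sigma'})\ge c\min\big(1,\|\Sigma_\sigma-\Sigma_{\sigma'}\|_F\big)-2/n .
\end{equation}

Draw $\sigma$ uniformly from $\{1,2\}^n$, and then generate $y$. Draw $\sigma'$ from the posterior given $y$, conditionally independently of $\sigma$. The pairs $(y,\sigma)$ and $(y,\sigma')$ have the same law. By the triangle inequality,
\begin{equation}\label{bayes}
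2\max_\sigma\E_\sigma\TV(\check F,F_\sigma)\ge\E\,\TV(F_\sigma,F_{\sigma'}).
\end{equation}
The posterior is a product measure whose $i$th factor depends only on $\eps_i$ and is non-degenerate. So the differences $\sigma_i-\sigma_i'$ are independent, identically distributed and symmetric. They take values in $\{0,\pm1\}$, and are non-zero with an absolute probability $c_0>0$.

Put $a=n^{-2}\sum_i\|\tilde x_i\|^4$. Since $\sum_i\|\tilde x_i\|^2=ns$, we have $a\ge s^2/n$. Expanding the powers gives
\[
\E\|\Sigma_\sigma-\Sigma_{\sigma'}\|_F^2=c_0a,\qquad\E\|\Sigma_\sigma-\Sigma_{\sigma'}\|_F^4\le3a^2 .
\]
By the Paley--Zygmund inequality, $\|\Sigma_\sigma-\Sigma_{\sigma'}\|_F\ge cs/\sqrt n$ with probability at least $c$. Combine this with \eqref{sep} and \eqref{bayes}. The term $2/n$ is negligible, because $n\ge\ell^C$ is large.\qed

\end{document}
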